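\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[On the Zeros of Siegel Modular Forms]{On the Zeros of Siegel Modular Forms at the Boundary of the Fundamental Domain}
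\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all limit distributions of zeros of Siegel modular forms that are supported on the boundary of Siegel's fundamental domain. In degree at least three there is exactly one. It is the analogue of the uniform distribution on the arc found by Rankin and Swinnerton-Dyer. It is attained by the Eisenstein series, and by an analogue of the Miller basis precisely when the vanishing order is $o(k)$. In degree two the limits form a triangle, whose other two vertices are Humbert surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $g\ge2$, and let $\HH_g$ be the space of symmetric complex $g\times g$ matrices $Z=X+iY$ with $Y>0$. We write $M_k$ for the space of Siegel modular forms of weight $k\ge1$ for $\Gamma=\Sp_{2g}(\Z)$. A form $F\in M_k$ has a Fourier series
\[F(Z)=\sum_{T\ge0}a_F(T)\,e(\tr TZ),\qquad e(x)=e^{2\pi ix},\]
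over the positive semidefinite half-integral matrices $T$. We let $\ord_\infty(F)$ be the least trace of a matrix $T$ with $a_F(T)\ne0$.

For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma$ put $J(\gamma,Z)=\det(CZ+D)$, and let $\Gamma_\infty$ be the subgroup on which $C=0$. With the notation $Y[v]=v^tYv$, Siegel's fundamental domain $\cF=\cF_g$ is given by the inequalities
\begin{enumerate}[label=(S\arabic*)]
\item $|J(\gamma,Z)|\ge1$ for all $\gamma\notin\Gamma_\infty$;
\item $Y[v]\ge y_{pp}$ for all $p$ and all $v\in\Z^g\smallsetminus\{\pm e_p\}$ with $\gcd(v_p,\dots,v_g)=1$;
\item $|x_{pq}|\le\frac12$ for all $p,q$;
\item $y_{p,p+1}\ge0$ for all $p<g$.
\end{enumerate}
Its interior $\cF^\circ$ is the set where all of them are strict. The \emph{floor} $\cA$ is the part of $\cF$ where
\[d(Z)=\min_{\gamma\notin\Gamma_\infty}|J(\gamma,Z)|\]
equals $1$. In degree one, $\cA$ is the familiar arc of the unit circle.

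Many natural modular forms of degree one vanish only on that arc. F.~Rankin and Swinnerton-Dyer \cite{RSD} discovered this for the Eisenstein series, R.~Rankin \cite{Rankin} extended it to certain Poincar\'e series, and Duke and Jenkins \cite{DJ} proved it for the gap form. Raveh \cite{Raveh} treated the Miller basis $q^m+O(q^{\ell+1})$, where $\ell$ is the dimension of the space of cusp forms. He showed that the zeros are on the arc when $\ell>4.5m+9.5$, and that they become uniformly distributed there when $m$ is fixed. Chiriac and Jorza \cite{CJ} enlarged the range to $m<0.6194\,\ell$ for large weights; see also \cite{Zilka}. The zeros of Hecke cusp forms, in contrast, fill the whole domain \cite{Rudnick,HS}. We are not aware of an extension of the Rankin--Swinnerton-Dyer theorem to higher degree.

In this paper we determine what becomes of this phenomenon for every $g\ge2$. The zeros of $F$ now form a hypersurface, and we write $[F]$ for the current of integration over it, with multiplicities. Given nonzero forms $F_n\in M_{k_n}$, we say that their zeros \emph{concentrate on the boundary} if, for each compact $K\subset\cF^\circ$, the volume of the zero divisor of $F_n$ in $K$, divided by $k_n$, tends to $0$. The role of the uniform distribution is played by the current
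\[\mu_g=dd^cU_E,\qquad U_E(Z)=\max_{\gamma\in\Gamma}\log\frac1{|J(\gamma,Z)|},\qquad dd^c=\frac i\pi\partial\bar\partial .\]
It is supported on $\Gamma\cA$. Near a point of $\cA$ where equality holds in (S1) for just one coset $\Gamma_\infty\gamma$, Jensen's formula gives
\[\mu_g=\frac1{2\pi}\int_0^{2\pi}\bigl[J(\gamma,\cdot)-e^{i\theta}\bigr]\,d\theta .\]
In particular, $\mu_1$ is the measure $d\theta/2\pi$ on the arc.

Write $T\sim T'$ if $T'=T[A]$ with $A\in\GL_g(\Z)$, and let $|T|$ be the least trace in the class of $T$. For large even $k$ and $|T|\le k/18$, we construct from Poincar\'e series a \emph{Miller form}
\begin{equation}\label{miller}
G_{k,T}(Z)=\sum_{T'\sim T}e(\tr T'Z)+\sum_{\tr T'>k/18}b(T')\,e(\tr T'Z)\ \in M_k .
\end{equation}

\begin{thm}\label{exist}
Fix $g\ge2$ and let $k\to\infty$ through even integers. If $|T|=o(k)$, then $\frac1k[G_{k,T}]\to\mu_g$. The Eisenstein series also satisfy $\frac1k[E_k]\to\mu_g$, and all their zeros in $\cF$ have $d(Z)\le1+O(1/k)$.
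\end{thm}

In degree one, knowing that the zeros lie on the boundary says nothing about their distribution: the products $\prod_n(E_4^3-c_n\Delta)$ with $c_n\in[0,1728]$ realize every distribution on the arc. Our main result is that in higher degree the location of the zeros determines their distribution.

\begin{thm}\label{main}
Let $g\ge3$, and let $F_n\in M_{k_n}$ be any nonzero forms whose zeros concentrate on the boundary. Then $\frac1{k_n}[F_n]\to\mu_g$.
\end{thm}

Nothing is assumed about the Fourier coefficients, and the zeros are allowed to approach every face of $\cF$. The theorem shows that the range $|T|=o(k)$ in Theorem~\ref{exist} is sharp for $g\ge3$, so Raveh's linear range has no analogue there.

\begin{corr}\label{cor}
Let $g\ge3$.
\begin{enumerate}[label=(\roman*)]
\item For each $\varepsilon>0$ there are $\delta>0$ and a compact set $K\subset\cF^\circ$ such that the zero divisor of every nonzero $F\in M_k$ with $\ord_\infty(F)\ge\varepsilon k$ has volume at least $\delta k$ in $K$.
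\item The same conclusion holds for every cuspidal Hecke eigenform, with $\delta$ and $K$ depending only on $g$.
\item Every form of positive weight has a zero in $\cF^\circ$.
\end{enumerate}
\end{corr}

The necessary background is collected in \S\ref{background}. Theorem~\ref{exist}, which is the easy part, is proved in \S\ref{sexist}, and Theorem~\ref{main} and its corollary are proved in \S\ref{smain}. In \S\ref{stwo} we turn to degree two. There the Humbert surfaces $H_1=\Gamma\{z_{12}=0\}$ and $H_4=\Gamma\{z_{11}=z_{22}\}$, which are the divisors of Igusa's forms $\chi_5$ and $\chi_{30}$, avoid $\cF^\circ$. We show that they account for all the additional limits:

\begin{thm}\label{two}
Let $g=2$. The limits of $\frac1{k_n}[F_n]$, over all sequences whose zeros concentrate on the boundary, are exactly the currents
\[(1-\alpha-\beta)\,\mu_2+\frac\alpha5[\chi_5]+\frac\beta{30}[\chi_{30}],\qquad \alpha,\beta\ge0,\quad\alpha+\beta\le1 .\]
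A form has no zeros in $\cF^\circ$ if and only if it equals $c\,\chi_5^r\chi_{30}^s$ with $c\ne0$ and $r,s\ge0$.
\end{thm}

\section{Background and Preliminaries on Siegel Modular Forms}\label{background}
\subsection{The Fundamental Domain}\label{domain}
Put $N=g(g+1)/2$, and let $\min(Y)$ be the least value of $Y[v]$ on nonzero $v\in\Z^g$. We use the following standard facts (see \cite[Chapters I and II]{Klingen}).

The translates of $\cF$ form a locally finite cover of $\HH_g$, and only $\pm1$ fixes a point of $\cF^\circ$. On a compact set, all but finitely many of the inequalities (S1)--(S4) are strict. A Minkowski reduced matrix, that is, one satisfying (S2) and (S4), has $y_{11}=\min(Y)$ and $Y\gg\diag(y_{11},\dots,y_{gg})$. There is $\epsilon_g>0$ with $Y\ge\epsilon_gI$ on $\cF$. The series $\sum_{\Gamma_\infty\backslash\Gamma}|J(\gamma,Z)|^{-g-2}$ is bounded on $\cF$ and converges uniformly on compact sets.

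Up to sign, the functions $J(\gamma,Z)$ with $\gamma\notin\Gamma_\infty$ are exactly the determinants $\det(C_1Z[Q]+D_1)$. Here $1\le r\le g$, the matrix $Q$ is a primitive integral $g\times r$ matrix, and $(C_1,D_1)$ is the lower half of an element of $\Sp_{2r}(\Z)$ with $\det C_1\ne0$. Hence
\begin{equation}\label{normal}
|J(\gamma,X+itY)|^2=(\det C_1)^2(\det Y[Q])^2\prod_{p=1}^r(t^2+\lambda_p^2),
\end{equation}
where the $\lambda_p$ are the eigenvalues of the real symmetric matrix
\[Y[Q]^{-1/2}\bigl(X[Q]+C_1^{-1}D_1\bigr)Y[Q]^{-1/2}.\]

The right-hand side of \eqref{normal} has positive derivative in $t$, so $J(\gamma,\cdot)$ has no critical points. Also, $d(Z)\ge\lambda$ whenever $Y\ge\lambda I$ with $\lambda\ge1$.

Let $\cG\supset\cF^\circ$ be the open set where (S1)--(S3) are strict. The sets $\cF^\circ$, $\cG$ and $\{d>1\}$ are connected. Indeed, each is stable under $Y\mapsto tY$ for $t\ge1$, and meets $\{Y>I\}$ in a convex set. We call this the \emph{scaling argument}.

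\subsection{Potentials}
Like Shiffman and Zelditch \cite{SZ} and Rudnick \cite{Rudnick}, we study zeros through limits of $\frac1k\log|F|$. A \emph{potential of weight $\kappa\in\R$} is a plurisubharmonic function $U\not\equiv-\infty$ on $\HH_g$ such that
\[U(\gamma Z)=U(Z)+\kappa\log|J(\gamma,Z)|\qquad\text{for all }\gamma\in\Gamma .\]
For nonzero $F\in M_k$, the function $\frac1k\log|F|$ is a potential of weight $1$, and $dd^c\log|F|=[F]$ by the Poincar\'e--Lelong formula.

The function $U_E$ is a continuous potential of weight $1$. It vanishes on $\{d\ge1\}$ but not identically, so $\mu_g\ne0$. Since $\cF\smallsetminus\cF^\circ$ is a null set, every potential $U$ of weight $\kappa$ satisfies
\begin{equation}\label{constant}
U=c\ \text{ on }\cF^\circ\quad\Longrightarrow\quad U=\kappa U_E+c\ \text{ almost everywhere}.
\end{equation}

We need the following compactness theorem \cite[Theorem 4.1.9]{Hormander}. Let $U_n$ be plurisubharmonic functions on a domain, locally uniformly bounded above, which do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $U$, and along it $\limsup\max_KU_n\le\max_KU$ for every compact $K$.

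\begin{lemma}\label{compact}
Let $F_n\in M_{k_n}$ be scaled so that the maximum of $|F_n|$ on $\{Y=\epsilon_gI\}$ is $1$, and put $U_n=\frac1{k_n}\log|F_n|$. Then
\begin{equation}\label{decay}
U_n(Z+itI)\le-2\pi t\,\frac{\ord_\infty(F_n)}{k_n}\qquad(Y\ge\epsilon_gI,\ t\ge0),
\end{equation}
and a subsequence of $U_n$ converges in $L^1_{\rm loc}$ to a potential of weight $1$.
\end{lemma}
\begin{proof}
Let $Y\ge\epsilon_gI$. The function $s\mapsto F_n(X+i\epsilon_gI+s(Y-\epsilon_gI))$ is bounded on $\Im s\ge0$, so the maximum principle gives $U_n(Z)\le0$. Applying the maximum principle again to $s\mapsto e(-s\ord_\infty(F_n))F_n(Z+sI)$ gives \eqref{decay}.

In particular $U_n\le0$ on $\cF$, and so $U_n\le U_E$ on $\HH_g$. As $U_n$ vanishes somewhere on a fixed compact set, the compactness theorem applies. The transformation law passes to the limit, because two plurisubharmonic functions that agree almost everywhere are equal.
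\end{proof}

\section{Proof of Theorem \ref{exist}}\label{sexist}
\subsection{Bounds for Poincar\'e Series}
For even $k$ and $T\ge0$, put
\[\phi_T(Z)=\sum_{T'\sim T}e(\tr T'Z),\qquad P_{k,T}(Z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}J(\gamma,Z)^{-k}\phi_T(\gamma Z),\]
so that $P_{k,0}=E_k$. Kowalski, Saha and Tsimerman \cite{KST} used the fact that the identity term dominates such a series when $Y$ is large. We need a version that is uniform in $T$.

\begin{lemma}\label{poincare}
Let $k\ge k_1=2N+g+2$, and let $K\subset\HH_g$ be compact. For any finite set of inequivalent matrices $T$, any $|c_T|\le1$ and any $Z\in K$,
\[\sum_Tc_T\phi_T(Z)\ll_K1,\qquad\sum_Tc_T\bigl(P_{k,T}(Z)-\phi_T(Z)\bigr)\ll_Kd(Z)^{k_1-k}.\]
\end{lemma}
\begin{proof}
The first sum is at most $\Theta(Y)=\sum_{T\ge0}e^{-2\pi\tr TY}$ in absolute value. The function $\Theta$ is $\GL_g(\Z)$-invariant, a reduced $Y$ satisfies $Y\gg\min(Y)I$, and $O((1+n)^N)$ matrices $T$ have trace at most $n$. Therefore
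\[\Theta(Y)\ll\bigl(1+\min(Y)^{-1}\bigr)^N.\]

Choose $\gamma$ in its coset so that $Y'=\Im\gamma Z$ is reduced. The diagonal entries of
\[Y'^{-1}=(CX+D)Y^{-1}(CX+D)^t+CYC^t\]
are values of a positive definite form, depending continuously on $Z$, at the nonzero integral rows of $(C,D)$. They are therefore $\gg_K1$, and so $y'_{pp}\ll_K1$ for all $p$. Hence
\[|J(\gamma,Z)|^{-2}\det Y=\det Y'\le\prod_py'_{pp}\ll_K\min(Y')\ll_K1 .\]
It follows that $\Theta(Y')\ll_K|J(\gamma,Z)|^{2N}$. A term with $\gamma\notin\Gamma_\infty$ thus contributes $O_K\bigl(d(Z)^{k_1-k}|J(\gamma,Z)|^{-g-2}\bigr)$, and we sum over $\gamma$.
\end{proof}

\subsection{The Miller Forms}
Consider the linear map that sends a vector $(c_T)$, indexed by the classes with $|T|\le k/18$, to the Fourier coefficients of $\sum c_TP_{k,T}$ at the same classes. We compute these coefficients on $Y=3I$, where $d(Z)\ge3$. By Lemma~\ref{poincare}, the map differs from the identity by an operator of $\ell^\infty$-norm
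\[O\bigl(3^{-k}e^{6\pi k/18}\bigr)=O\bigl((e^{\pi/3}/3)^k\bigr).\]
Since $e^{\pi/3}<3$, the map is invertible for large $k$, and its inverse has norm at most $2$. We define $G_{k,T}$ to be the unique combination of these Poincar\'e series that has the shape \eqref{miller}. The coefficients of this combination are at most $2$ in absolute value.

\begin{remark}
We have $\ord_\infty(G_{k,T})=|T|$. If $T>0$ then $G_{k,T}$ is a cusp form, since the same construction can be carried out with the definite classes alone. The forms $G_{k,T}$ are only the first part of an echelon basis, and we make no claim that $1/18$ is optimal.
\end{remark}

\subsection{Proof of Theorem \ref{exist}}
Put $U_k=\frac1k\log|G_{k,T}|$. By Lemma~\ref{poincare}, the forms $G_{k,T}$ are uniformly bounded on each compact subset of $\cF$. Hence $U_k\le U_E+O(1/k)$ locally uniformly on $\HH_g$. On the other hand, the Fourier coefficient at $T$ equals $1$, so
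\[\max_{Y=3I}U_k\ge-6\pi|T|/k=o(1).\]
By the compactness theorem, every subsequence has a further subsequence converging to a potential $U\le U_E$, with $U\ge0$ at some point where $Y=3I$. On the connected set $\{d>1\}$ we have $U\le0$, so $U=0$ there by the maximum principle. By \eqref{constant}, $U=U_E$. Thus $U_k\to U_E$, and we apply $dd^c$.

The same argument applies to $E_k$. Finally, $|E_k-1|\ll d(Z)^{g+2-k}$ on all of $\cF$, so a zero of $E_k$ in $\cF$ has $d(Z)\le1+O(1/k)$.\qed

\section{Proof of Theorem \ref{main}}\label{smain}
\subsection{A Key Proposition}
Theorem~\ref{main} will follow from a uniqueness statement for potentials:

\begin{prop}\label{key}
Let $g\ge3$. A potential that is pluriharmonic on $\cF^\circ$ is constant on $\cF^\circ$.
\end{prop}

The idea is as follows. Each face of $\cF$ is foliated by complex hypersurfaces, and a closed positive current on a face is an average of its leaves. A leaf cannot simply stop, so a face that ends against the side of another face carries no mass. We use this to show that certain derivatives of the potential extend holomorphically across faces. Modular invariance then forces them to vanish.

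\subsection{Currents on Walls}
Let $s$ be a holomorphic function without critical points. A \emph{wall of $s$} is the preimage under $s$ of a line or a circle. A current is \emph{carried} by a set if its coefficients are measures with no mass outside that set. The next two lemmas are variants of the support theorems in \cite[Chapter III, \S2]{Demailly}. In both, $\omega$ is a closed positive $(1,1)$-current.

\begin{lemma}\label{wall}
If $W$ is a wall of $s$, then $\one_W\omega=\nu\,i\,ds\wedge d\bar s$ for a positive measure $\nu$. In particular, $\omega$ has no mass on the intersection of walls of two functions with independent differentials.
\end{lemma}
\begin{proof}
Locally we may assume that $W=\{\rho=0\}$ with $\rho=\Im s$. Let $h_\epsilon(x)=\epsilon\arctan(x/\epsilon)$. Since $\omega$ is closed,
\[d\bigl(h_\epsilon(\rho)\,\omega\bigr)=h_\epsilon'(\rho)\,d\rho\wedge\omega .\]
As $\epsilon\to0$, the left-hand side tends to $0$ and the right-hand side tends to $d\rho\wedge\one_W\omega$. Separating types, we get $ds\wedge\one_W\omega=d\bar s\wedge\one_W\omega=0$, which is the claim.
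\end{proof}

\begin{lemma}\label{leaf}
Let $s_1,\dots,s_n$ be holomorphic coordinates on an open set $\Omega$. Suppose that on $\Omega$ the current $\omega$ is carried by countably many walls, each of which is a wall of $s_1$ or a wall of a function of $s_2,\dots,s_n$. Let $\nu\,i\,ds_1\wedge d\bar s_1$ be the part of $\omega$ on the walls of $s_1$.
\begin{enumerate}[label=(\roman*)]
\item The measure $\nu$ is locally independent of $s_2,\dots,s_n$. Hence, if it vanishes near one point of a connected component of a fibre of $s_1$, then it vanishes near every point of that component.
\item If $\omega=dd^cU$, then $\partial U/\partial s_1$ is holomorphic on any open set where $\nu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{wall}, the rest of $\omega$ involves neither $ds_1$ nor $d\bar s_1$. Write $\omega=dd^cU$ locally, and denote derivatives by subscripts. Then $U_{1\bar1}=\pi\nu$, and $U_{p\bar1}=U_{1\bar p}=0$ for $p>1$. This gives (ii). It also gives $\partial_pU_{1\bar1}=\partial_1U_{p\bar1}=0$ and $\bar\partial_pU_{1\bar1}=\bar\partial_1U_{1\bar p}=0$, which is (i).
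\end{proof}

\subsection{The Potential Near Infinity}\label{infinity}
In this subsection and the next, $g\ge2$ is arbitrary, $U$ is a potential of weight $\kappa$ that is pluriharmonic on $\cF^\circ$, and $\omega=dd^cU$. The current $\omega$ is $\Gamma$-invariant and vanishes on $\Gamma\cF^\circ$. Write
\[Z=\begin{pmatrix}\tau&z\\z^t&w\end{pmatrix},\qquad\tau\in\HH_{g-1},\quad z\in\C^{g-1}.\]
We say that a statement holds \emph{near infinity} if, for each compact set $K\subset\HH_{g-1}\times\C^{g-1}$, it holds whenever $(\tau,z)\in K$ and $\Im w$ is large in terms of $K$.

The Jacobi group $\Gamma^J\subset\Gamma$ is generated by $\Sp_{2g-2}(\Z)$, the sign change $z\mapsto-z$, the integral translations of $z$ and $w$, and the maps
\begin{equation}\label{shift}
(\tau,z,w)\mapsto(\tau,\ z+\tau v,\ w+2v^tz+\tau[v]),\qquad v\in\Z^{g-1}.
\end{equation}
Its elements act on $(\tau,z)$ and add a function of $(\tau,z)$ to $w$. Their automorphy factors depend only on $\tau$.

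Let $\cB$ be the open set of pairs $(\tau,z)$ such that $\tau\in\cF_{g-1}^\circ$ and
\[|\Re z_p|<\tfrac12\ \text{ for all }p,\qquad\Im z_{g-1}>0,\qquad\Im(\tau[v]+2v^tz)>0\ \text{ for all }v\ne0 .\]
Every pair is $\Gamma^J$-equivalent to one satisfying the corresponding weak inequalities. So the complement $\cN$ of $\Gamma^J\cB$ is contained in countably many walls of functions of $(\tau,z)$. A compact set meets only finitely many translates of $\cB$.

\begin{lemma}\label{jacobi}
Near infinity, $\omega$ is carried by $\cN\times\C$, and $\partial U/\partial w$ is holomorphic.
\end{lemma}
\begin{proof}
We first claim that near infinity
\begin{equation}\label{cell}
(\tau,z)\in\cB,\quad|\Re w|<\tfrac12\quad\Longrightarrow\quad Z\in\cF^\circ .
\end{equation}
Indeed, $Y\gg_K\diag(1,\dots,1,\Im w)$. If the last row of $Q$ in \eqref{normal} is nonzero, then $\det Y[Q]\gg_K\Im w$ by the Cauchy--Binet formula. Otherwise the inequality is one of those defining $\cF_{g-1}$. Thus (S1) is strict. The same dichotomy applies to (S2) with $p<g$, according to whether $v_g\ne0$. The remaining inequalities are part of the hypothesis.

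By \eqref{cell}, over $\cB$ the current $\omega$ is carried by the walls $\Re w\in\frac12+\Z$. We show that they have no mass. Start with
\[\tau=i\diag(2,3,\dots,g),\qquad z=\bigl(\tfrac18+i\bigr)e_1 .\]
Perturb the imaginary parts slightly, keeping $\Im(2z_1-\tau_{11})=0$, so that all $\Im\tau_{p,p+1}$ and $\Im z_{g-1}$ are positive and $\Im(z-\tau e_1)_{g-1}\ne0$. At the resulting point, every inequality defining $\cB$ holds except the one for $v=-e_1$, which is an equality.

Let $O$ be a small ball around this point. The half of $O$ where $\Im(2z_1-\tau_{11})<0$ lies in $\cB$. The other half is mapped into $\cB$ by \eqref{shift} with $v=-e_1$, followed if necessary by $z\mapsto-z$. This map changes $\Re w$ by approximately $-\frac14$. Hence, over the second half, $\omega$ vanishes for $|\Re w-\frac12|<\frac18$ and large $\Im w$.

Given a compact set $K$, the scaling argument provides a connected, relatively compact open set $O'$ with $O\cup(K\cap\cB)\subset O'\subset O\cup\cB$. For large $R$, on
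\[O'\times\bigl\{|\Re w-\tfrac12|<\tfrac18,\ \Im w>R\bigr\}\]
the current $\omega$ is carried by a wall of $w$ and a wall of $2z_1-\tau_{11}$. Every fibre of $w$ is connected and contains a point near which $\omega=0$. By Lemma~\ref{leaf}(i), the wall $\Re w=\frac12$ has no mass.

Thus, near infinity, $\omega$ vanishes over $\cB$, and hence over its translates. The last assertion is Lemma~\ref{leaf}(ii).
\end{proof}

The function $\partial U/\partial w$ is $\Gamma^J$-invariant. Near infinity it therefore has an expansion
\begin{equation}\label{FJ}
\frac{\partial U}{\partial w}=\sum_{m\in\Z}\psi_m(\tau,z)\,e(mw).
\end{equation}
Each $\psi_m$ is holomorphic on all of $\HH_{g-1}\times\C^{g-1}$ and transforms as a Jacobi form of weight $0$ and index $m$.

\begin{lemma}\label{weightzero}
The function $\psi_0$ is constant. If $g\ge3$, then $\psi_m=0$ for $m\ne0$. The same holds for $g=2$ if $\psi_m$ involves only terms $e(n\tau+rz)$ with $r^2\le4nm$.
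\end{lemma}
\begin{proof}
The real part of $\partial U/\partial w$ is half the derivative of a periodic function with respect to $\Re w$. So $\Re\psi_0=0$, and $\psi_0$ is constant.

For $\xi,\eta\in\R^{g-1}$ put $f_{\xi,\eta}(\tau)=e(m\tau[\xi])\,\psi_m(\tau,\tau\xi+\eta)$. If $\xi,\eta$ are rational, this function is invariant under a subgroup of finite index in $\Sp_{2g-2}(\Z)$; see \cite[Theorem 1.3]{EZ} and \cite[\S1]{Ziegler}. It is holomorphic at the cusps, by Koecher's principle if $g\ge3$ and by the hypothesis if $g=2$. So it is a modular form of weight $0$, and is constant.

By continuity, $|f_{\xi,\eta}|$ is independent of $\tau$ for all real $\xi,\eta$. By the transformation law of $\psi_m$, it is then a continuous $\Sp_{2g-2}(\Z)$-invariant function on the torus $\R^{2g-2}/\Z^{2g-2}$. Such a function is a constant $c$, since every nontrivial character of the torus has an infinite orbit. Therefore
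\[|\psi_m(\tau,z)|=c\exp\bigl(2\pi m\,(\Im\tau)^{-1}[\Im z]\bigr).\]
For $m\ne0$ the exponent is not pluriharmonic in $z$, so $c=0$.
\end{proof}

\subsection{Crossing the Floor}
Write $\partial_{pq}=\partial/\partial z_{pq}$. Let $S_p\in\Gamma$ be the inversion in the $p$-th variable. The entries of $Z'=S_pZ$ are
\begin{equation}\label{inversion}
z'_{pp}=-\frac1{z_{pp}},\qquad z'_{pq}=\frac{z_{pq}}{z_{pp}},\qquad z'_{ql}=z_{ql}-\frac{z_{pq}z_{pl}}{z_{pp}}\qquad(q,l\ne p),
\end{equation}
and we have
\begin{equation}\label{Uinv}
U(Z)=U(S_pZ)-\kappa\log|z_{pp}| .
\end{equation}

\begin{lemma}\label{floor}
Suppose that $U$ is pluriharmonic on $\cG$, and let $p\in\{1,2\}$. There is a ball $B_p$, centred at a diagonal matrix with $z_{pp}=i$, such that
\[B_p\cap\{|z_{pp}|>1\}\subset\cG,\qquad S_p\bigl(B_p\cap\{|z_{pp}|<1\}\bigr)\subset\cG .\]
For $q\ne p$, the function $\partial_{pq}U$ is holomorphic on $B_p$.
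\end{lemma}
\begin{proof}
Take the centres
\[Z_1=\diag(i,2i,\dots,gi),\qquad Z_2=\diag(\zeta,i,3i,\dots,gi),\qquad\zeta=\tfrac25+\tfrac{19}{20}i\in\cF_1^\circ .\]
Since $S_p$ fixes $Z_p$, the inclusions follow once we know that $|z_{pp}|\ge1$ is the only inequality among (S1)--(S3) that is not strict at $Z_p$. This is clear for (S2) and (S3).

For (S1), by \eqref{normal} we may assume that $\det Y[Q]\le1$. By the Cauchy--Binet formula, the columns of $Q$ then span $\Z e_1$ if $p=1$, and one of $\Z e_1$, $\Z e_2$, $\Z e_1+\Z e_2$ if $p=2$. The cases of rank one are the usual inequalities in degree one, for the points $i$ and $\zeta$. In the case of rank two we may take $Q=(e_1,e_2)$. If $|\det C_1|\ge2$, then $|J|\ge2\Im\zeta>1$. Otherwise $C_1^{-1}D_1$ is integral, with first entry $n$ say, and \eqref{normal} gives
\[|J|^2\ge(\Im\zeta)^2(1+\lambda_1^2+\lambda_2^2)\ge|\zeta+n|^2>1 .\]

It follows that on $B_p$ the current $\omega$ is carried by a wall of $z_{pp}$. The last assertion is Lemma~\ref{leaf}(ii) with $s_1=z_{pq}$.
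\end{proof}

\begin{lemma}\label{diagonal}
Suppose that $U$ is pluriharmonic on $\cG$, and that $\partial_{pq}U=0$ there for all $p\ne q$. Then $U$ is constant on $\cG$.
\end{lemma}
\begin{proof}
Let $p\in\{1,2\}$ and $q\ne p$. By Lemma~\ref{floor}, $\partial_{pq}U$ vanishes on all of $B_p$. Differentiating \eqref{Uinv} at a point of $B_p$ with $|z_{pp}|<1$, we obtain
\[0=\partial_{pq}U(Z)=-\frac{2z_{pq}}{z_{pp}}\,(\partial_{qq}U)(S_pZ).\]
So $\partial_{qq}U$ vanishes on an open subset of $\cG$, and hence on $\cG$. The two choices of $p$ cover every $q$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Now let $g\ge3$. Consider the convex set
\[V=\bigl\{Z:\ 3I<Y<5I,\ |x_{pq}|<\tfrac12\text{ for all }p,q\bigr\},\]
which is stable under the signed permutations in $\GL_g(\Z)$. On $V$, every nonzero $v\notin\{\pm e_1,\dots,\pm e_g\}$ has $Y[v]>6$. Therefore $V\cap\cG=V\cap\{y_{11}<\dots<y_{gg}\}$.

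\subsubsection{The faces $y_{p,p+1}=0$ have no mass}
Take a point of $V$ at which the $y_{pp}$ are distinct, and at which $y_{pq}\ne0$ whenever $y_{pp}$ and $y_{qq}$ are consecutive in size. A signed permutation moves it into $\cF^\circ$. So on $V$ the current $\omega$ is carried by the walls $y_{pp}=y_{qq}$ and $y_{pq}=0$.

Fix $p\ne q$ and a real number $|x|<\frac12$. The fibre $V\cap\{z_{pq}=x\}$ is convex. Because $g\ge3$, it contains a point of the kind just described, with a third diagonal entry between $y_{pp}$ and $y_{qq}$. By Lemma~\ref{leaf}, the wall $y_{pq}=0$ has no mass in $V$, and
\begin{equation}\label{holV}
\partial_{pq}U\text{ is holomorphic on }V\text{ for all }p\ne q .
\end{equation}

On $\cG$, the current $\omega$ is carried by the walls $y_{p,p+1}=0$. Each fibre $\cG\cap\{z_{p,p+1}=x\}$ meets $V$, and is connected by the scaling argument. By Lemma~\ref{leaf}(i), $U$ is pluriharmonic on $\cG$.

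\subsubsection{The potential does not depend on $w$}
By \eqref{FJ} and Lemma~\ref{weightzero}, $\partial_{gg}U$ equals the constant $\psi_0$ near infinity, and therefore on $\cG$. Hence $\partial_{gg}\partial_{pq}U=0$ on $V\cap\cG$ for all $p\ne q$. By \eqref{holV} this holds on all of $V$. Permuting the indices and continuing analytically, we find that
\[\partial_{ll}\partial_{pq}U=0\quad\text{on }V\text{ and on }\cG,\qquad\text{for all }l\text{ and all }p\ne q .\]

The diagonal matrices in $\cG$ form a connected set, by the scaling argument. So $\partial_{1g}^2U$ takes a constant value $b$ on them. By Lemma~\ref{floor}, it equals $b$ on all diagonal matrices of $B_1$ as well.

Now differentiate \eqref{Uinv}, with $p=1$, twice with respect to $z_{1g}$, at a diagonal matrix of $B_1$ with $|z_{11}|<1$. By \eqref{inversion},
\[b=\frac b{z_{11}^2}-\frac{2\psi_0}{z_{11}} .\]
This holds for an open set of values of $z_{11}$, so $b=\psi_0=0$.

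\subsubsection{Conclusion}
Near infinity, $U$ is now given by a plurisubharmonic function of $(\tau,z)$ alone. This function is defined on all of $\HH_{g-1}\times\C^{g-1}$, and is periodic in $z$ under the lattice $\tau\Z^{g-1}+\Z^{g-1}$. By the maximum principle it does not depend on $z$.

Hence $\partial_{1g}U=0$ on $\cG$, and by \eqref{holV} on $V$. Permuting the indices, we get $\partial_{pq}U=0$ for all $p\ne q$, first on $V$ and then on $\cG$. Lemma~\ref{diagonal} completes the proof.\qed

\subsection{Proof of Theorem \ref{main}}
By Lemma~\ref{compact}, every subsequence of $U_n$ has a further subsequence converging to a potential $U$ of weight $1$. Along it, $\frac1{k_n}[F_n]\to dd^cU$. The hypothesis says that $dd^cU=0$ on $\cF^\circ$. By Proposition~\ref{key} and \eqref{constant}, $U=U_E+c$, and so $dd^cU=\mu_g$.\qed

\subsection{Proof of Corollary \ref{cor}}
Suppose that (i) or (ii) fails. Exhausting $\cF^\circ$ by compact sets, we obtain forms $F_n$ of the given kind whose zeros concentrate on the boundary. As above, we may assume that $U_n\to U_E+c$ almost everywhere. In particular $U_n\to c$ almost everywhere on $\{Y>I\}$. In case (i), this contradicts \eqref{decay} for large $t$.

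In case (ii) we have $\ord_\infty(F_n)\ge1$, so $k_n\to\infty$ by (i). The Hecke operator $T(2)$ is a sum over a fixed number $L$ of maps $Z\mapsto MZ$, with $\Im MZ=2Y[D^{-1}]$ and $D$ integral. Exactly one of them has $|\det D|=1$, namely $Z\mapsto2Z$.

The function $h_n=(\det Y)^{k_n/2}|F_n|$ is bounded. After a normalization, the terms of the eigenvalue equation have absolute values $h_n(MZ)$ on one side and $|\lambda_n|h_n(Z)$ on the other. Taking suprema gives $|\lambda_n|\le L$, and hence
\[h_n(2Z)\le2L\max\Bigl(h_n(Z),\max_{|\det D|>1}h_n(MZ)\Bigr).\]
Raise this to the power $2/k_n$ and let $n\to\infty$, at a generic point where $Y$ is large. We get $2^g\det Y\le\max(1,2^{g-2})\det Y$, which is false.

Finally, a form $F$ without zeros in $\cF^\circ$ would satisfy $\frac1k\log|F|=U_E+c$. It would then have no zeros at all, contrary to $\mu_g\ne0$. This proves (iii).\qed

\section{Proof of Theorem \ref{two}}\label{stwo}
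Let $g=2$, so that $\tau$, $z$ and $w$ are scalars. Two steps of \S\ref{smain} now fail. The face $y_{12}=0$ can carry mass, and Koecher's principle does not apply to the $\psi_m$.

We recall the facts we need about Humbert surfaces (see \cite[Chapter IX]{vdG} and \cite{GN}). The functions $\chi_5=\sqrt{\chi_{10}}$ and $\chi_{30}=\chi_{35}/\chi_5$ are modular forms of weights $5$ and $30$ with a quadratic character. Their divisors are $H_1$ and $H_4$, with multiplicity one. The surfaces $2z\in\Z$ and $2z-\tau\in\Z$ lie in $H_1\cup H_4$. Every point of $H_1\cup H_4$ has a nontrivial stabilizer in $\Gamma/\{\pm1\}$, so this set does not meet $\cF^\circ$.

The goal of this section is the following substitute for Proposition~\ref{key}:

\begin{prop}\label{keytwo}
Let $g=2$, and let $U$ be a potential that is pluriharmonic on $\cF^\circ$. If $\omega=dd^cU$ has no mass on $H_1\cup H_4$, then $U$ is constant on $\cF^\circ$.
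\end{prop}

We keep these hypotheses in the next three lemmas.

\subsection{The Faces That Reach Infinity}
\begin{lemma}\label{horizontal}
Near infinity, $\omega$ vanishes over $\cF_1^\circ\times\C$.
\end{lemma}
\begin{proof}
Near infinity $\partial U/\partial w$ is holomorphic, so $\omega$ is the pullback of a closed positive current $\omega_0$ on $\HH_1\times\C$. By Lemma~\ref{jacobi}, $\omega_0$ is carried by $\cN$. Over $\cF_1^\circ$, the set $\cN$ consists of the walls $\Im(2z-n\tau)=0$ and the pieces of walls
\[\Re(z-n\tau)\in\tfrac12+\Z,\qquad2|\Im(z-n\tau)|\le\Im\tau\qquad(n\in\Z).\]

Let $\frac\pi3<\theta<\frac{2\pi}3$, and suppose that $z'=e^{-i\theta}z_0$ satisfies
\begin{equation}\label{escape}
2\Im z'\notin\Z\sin\theta,\qquad\Re z'\notin\tfrac12+\Z+\Z\cos\theta .
\end{equation}
By invariance under $(\tau,z)\mapsto(-1/\tau,z/\tau)$, the current $\omega_0$ then vanishes on the part $|\tau|<1$ of a neighbourhood of $(e^{i\theta},z_0)$.

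First consider the strip $\tau\in\cF_1^\circ$, $2|\Im z|<\Im\tau$. There $\omega_0$ is carried by walls of $z$, and the fibres of $z$ are connected. Let $z=z_0=x+iy$ be a fibre in one of these walls, with $2z_0\notin\Z$. We divide into cases:
\begin{enumerate}[label=Case \Roman*.,leftmargin=*]
\item Suppose $|y|<\frac12$. We have $\Im z'=y\cos\theta-x\sin\theta$ and $\Re z'=x\cos\theta+y\sin\theta$, so \eqref{escape} holds for all but countably many $\theta$. Choose such a $\theta$ with $\sin\theta>2|y|$. At $\tau=e^{i\theta}$, the fibre crosses the wall $|\tau|=1$ into a region where $\omega_0=0$.
\item Suppose $|y|\ge\frac12$. Then $x\in\frac12+\Z$, and by symmetry we may assume $y>0$. At $\tau=\frac14+2iy$, the fibre crosses the wall $\Im(2z-\tau)=0$. Just beyond it $\omega_0=0$, because $\Re(z_0-\tau)\notin\frac12+\Z$.
\end{enumerate}
In both cases, Lemma~\ref{leaf}(i) shows that $\omega_0$ vanishes near the fibre in the strip. So on the strip $\omega_0$ is carried by $2z\in\Z$, and it vanishes there by the hypothesis.

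It follows that on $\tau\in\cF_1^\circ$, $0<\Im z<\Im\tau$, the current $\omega_0$ is carried by the single wall $\Im(2z-\tau)=0$. On its fibre $z=\frac\tau2+x$, at $\tau=e^{i\theta}$, we have $z'=\frac12+xe^{-i\theta}$. If $2x\notin\Z$, then \eqref{escape} again holds for all but countably many $\theta$, and Lemma~\ref{leaf}(i) applies. What remains is $2z-\tau\in\Z$, which has no mass. The lemma follows by periodicity in $z$.
\end{proof}

Let $\cC=\{Z:\min(Y)>2\}$. This is a convex $\Gamma_\infty$-invariant set. On it $\det Y\ge\frac34\min(Y)^2>1$, so $d>1$ by \eqref{normal}.

\begin{lemma}\label{unique}
The current $\omega$ vanishes near every point of $\cC$ at which $Y$ has only one pair of minimal vectors.
\end{lemma}
\begin{proof}
On the convex chamber $\cC'=\{2<y_{11}<y_{22},\ 0<2y_{12}<y_{11}\}$, the current $\omega$ is carried by the walls on which $\Re z$, $\Re w$ or $\Re\tau$ lies in $\frac12+\Z$. We remove them in turn, using Lemma~\ref{leaf}(i).

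Each fibre of $z$ contains points with $\Re\tau=0$ and $\Im w$ arbitrarily large. By Lemma~\ref{horizontal}, the walls of $z$ have no mass.

A fibre $w=w_0$ in a wall crosses the face $2y_{12}=y_{11}$ at $\tau=it$, $z=\frac18+\frac{it}2$, for any $2<t<\Im w_0$. The map $(\tau,z,w)\mapsto(\tau,\tau-z,w-2z+\tau)$ sends the points just beyond this face into $\cC'$, away from all the walls. So the walls of $w$ have no mass.

A fibre $\tau=\tau_0$ in a wall crosses the face $y_{11}=y_{22}$ at $w=i\Im\tau_0$, $z=w/4$. Exchanging $\tau$ and $w$ sends the points just beyond this face into $\cC'$, away from the walls of $\tau$. By the two previous steps, $\omega=0$ there. Using the coordinates $(\tau,w-\tau,z)$, we see that the walls of $\tau$ have no mass. Hence $\omega=0$ on $\cC'$.

By reduction theory, it remains to treat the faces $y_{12}=0$ and $2y_{12}=y_{11}$, with $2<y_{11}<y_{22}$. Near each of them, $\omega$ is carried by that face alone, which lies in a wall of $z$ or of $2z-\tau$ respectively. The fibres in these faces are convex, and contain points with $\Re\tau=0$ and $\Im w$ arbitrarily large. So Lemmas~\ref{horizontal} and \ref{leaf}(i) apply once more.
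\end{proof}

\subsection{The Face $y_{11}=y_{22}$}
This face does not end against the side of another one. Instead, three of its translates meet along an edge. We show that this forces its mass to be uniform, by the mechanism behind the extremality of tropical currents in the work of Babaee \cite{Babaee}.

\begin{lemma}\label{tropical}
There is a constant $\lambda$ such that $U+\lambda\min(Y)$ is pluriharmonic on $\cC$.
\end{lemma}
\begin{proof}
On the convex set $\cC\cap\{2|y_{12}|<\min(y_{11},y_{22})\}$, the current $\omega$ is carried by the wall $y_{11}=y_{22}$. By Lemma~\ref{leaf}(i), there is a measure $\sigma$ on $\R$ such that on this set
\[\omega=\sigma(\Re s)\,\delta(\Im s)\,i\,ds\wedge d\bar s,\qquad s=\tau-w,\]
where $\delta$ is the Dirac measure.

Use the coordinates $a=\tau$, $b=w$, $c=\tau+w-2z$. These are the values $Z[v]$ at $v=e_1,e_2,e_1-e_2$, and $\GL_2(\Z)$ realizes all their permutations. Where $\Im a$, $\Im b$, $\Im c$ lie in $(3,4)$, we have $\min(Y)=\min(\Im a,\Im b,\Im c)$. By Lemma~\ref{unique}, $\omega$ is carried there by the three half-walls on which this minimum is attained twice. By Lemma~\ref{wall}, their common edge has no mass. So the coefficients of $i\,da\wedge d\bar b$ and $i\,dc\wedge d\bar b$ in $\omega$ are
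\begin{align*}
\omega_{a\bar b}&=-\sigma(\Re(a-b))\,\delta(\Im(a-b))\,\one_{\Im c>\Im b},\\
\omega_{c\bar b}&=-\sigma(\Re(c-b))\,\delta(\Im(c-b))\,\one_{\Im a>\Im b}.
\end{align*}

Since $\omega$ is closed, $\partial_c\omega_{a\bar b}=\partial_a\omega_{c\bar b}$. This says that $\sigma(\Re(a-b))=\sigma(\Re(c-b))$ as distributions. The two arguments are independent variables, so $\sigma$ is a multiple of Lebesgue measure. The $\GL_2(\Z)$-invariant current $-dd^c\min(Y)$ has the same shape, with a nonzero multiple of Lebesgue measure, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{keytwo}}
The function in Lemma~\ref{tropical} is pluriharmonic and periodic on the convex set $\cC$. It therefore has a unique expansion
\[U+\lambda\min(Y)=c_0+\tr(LY)+\Re\sum_{T\ne0}c(T)\,e(\tr TZ),\]
with $L$ real symmetric and $T$ running over all half-integral matrices. The left-hand side is $\GL_2(\Z)$-invariant, so $L=0$ and $c(T)$ depends only on the class of $T$.

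We now use Koecher's argument. A class that is not positive semidefinite contains matrices of arbitrarily large negative trace. The series converges absolutely at $Z=3iI$, so $c(T)=0$ on such a class.

Near infinity $\min(Y)=y_{11}$, which does not depend on $w$. Comparing with \eqref{FJ}, we see that $\psi_m$ involves only terms with $r^2\le4nm$. By Lemma~\ref{weightzero}, $c(T)=0$ whenever $t_{22}\ne0$. Every nonzero class contains such a matrix, so all the $c(T)$ vanish.

Thus $U=c_0-\lambda y_{11}$ on $\cC\cap\cF^\circ$, and by analytic continuation on $\cF^\circ$. By the symmetry $z\mapsto-z$, the same formula holds on $\cG$. Lemma~\ref{diagonal} now shows that $U$ is constant there.\qed

\subsection{Proof of Theorem \ref{two}}
Let $U$ be a potential of weight $1$ that is pluriharmonic on $\cF^\circ$. By a theorem of Siu (\cite{Siu}, \cite[Chapter III, \S8]{Demailly}), the part of a closed positive $(1,1)$-current on an irreducible hypersurface is a nonnegative multiple of the current of integration over it. The group $\Gamma$ is transitive on the components of $H_1$, and on those of $H_4$. So the part of $dd^cU$ on $H_1\cup H_4$ equals $\frac\alpha5[\chi_5]+\frac\beta{30}[\chi_{30}]$ for some $\alpha,\beta\ge0$.

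It follows that $U-\frac\alpha5\log|\chi_5|-\frac\beta{30}\log|\chi_{30}|$ agrees almost everywhere with a potential of weight $1-\alpha-\beta$, to which Proposition~\ref{keytwo} applies. By \eqref{constant},
\begin{equation}\label{final}
U=(1-\alpha-\beta)\,U_E+\frac\alpha5\log|\chi_5|+\frac\beta{30}\log|\chi_{30}|+c .
\end{equation}
Here $1-\alpha-\beta\ge0$, because $(1-\alpha-\beta)\mu_2$ is a positive current. Together with Lemma~\ref{compact}, this shows that every limit has the stated form. Conversely, by Theorem~\ref{exist}, each such current is the limit for a suitable sequence of forms $\chi_5^{2r}\chi_{30}^{2s}E_k$, and the zeros of these forms concentrate on the boundary.

Finally, suppose that $F\in M_k$ has no zeros in $\cF^\circ$, and apply \eqref{final} to $U=\frac1k\log|F|$. The numbers $r=k\alpha/5$ and $s=k\beta/30$ are the orders of $F$ along $H_1$ and $H_4$. The quotient $F/(\chi_5^r\chi_{30}^s)$ has no zeros, since $U_E$ is finite. So $(1-\alpha-\beta)\mu_2=0$, which gives $\alpha+\beta=1$. By \eqref{final} the quotient has constant modulus, and is therefore constant. The converse holds because $H_1\cup H_4$ does not meet $\cF^\circ$.\qed

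\end{document}
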